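# The LZ78 Source by Counting

Claude

*Autonomous unpublished manuscript*

### A Short Proof of Its Entropic Properties for Every Prior

**Abstract.** The LZ78 source draws each symbol from a random distribution attached to the current node of the LZ78 parsing tree. Sagan, Dembo, Ho and Weissman proved a Shannon-McMillan-Breiman-type theorem for this source when the prior on these distributions has full support. We give a short, self-contained proof that applies to every prior. It rests on two counting bounds, both of which come from the fact that $n$ symbols parse into $o(n)$ phrases. The same argument yields the entropy rate, the limiting empirical distributions, the optimal Markov log loss, and the relative entropy rate with respect to Markov laws.

## I. Introduction

The incremental parsing of Ziv and Lempel [1] turns a prior $\Pi$ on the probability simplex into a sequential probability assignment [2]. Sagan, Dembo, Ho and Weissman [3] studied the process obtained by sampling from this assignment. The process is in general not stationary. Nevertheless, they showed that if $\Pi$ has full support, its normalized negative log probability converges almost surely to $h=\mathbb E_{\Theta\sim\Pi}[H(\Theta)]$.

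Their proof, the only earlier one we know of, goes through the growth of the parsing tree. Recursions show that the $\ell$th phrase has mean length $h^{-1}\log\ell+O(1)$, and that the total length of $\ell$ phrases has variance $O(\ell^2)$. Chebyshev's inequality along a sparse subsequence, followed by interpolation, then gives the LZ78 compression ratio. A theorem of [2], which needs full support, converts this ratio into a log probability. For other priors, [3] uses a separate argument to obtain convergence in probability, and it treats $h=0$ as a special case. The tree itself is a random split tree, whose depths and path length were studied by Devroye [4] and by Broutin and Holmgren [5].

In this paper we bypass both the growth of the tree and the compression ratio. A Chernoff bound handles the likelihood given the distributions at the nodes. A count of parsing trees then shows that averaging over these distributions changes the log likelihood by $o(n)$. The proof uses no lemma of [2] or [3], no assumption on $\Pi$, and no case distinction.

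**Sources of the ideas.** The tools are classical, and the contribution is their combination.

- Bounding a sum over concatenations by a power of a Kraft-type sum is reminiscent of Karush's proof of McMillan's inequality [6].
- Identity (3) below is the many-to-one formula for branching random walks [7].
- Grouping sequences by their LZ78 phrases into subexponentially many classes is due to Seroussi [8].
- Fact IV.4 is essentially Lemma 1 of Algoet and Cover [9].

For stationary sources, the entropic behavior of parsings into $o(n)$ blocks is studied by Ornstein and Weiss [10] and by Grondin [11]. We do not use these results. Everything needed beyond textbook probability is proved below.

## II. The LZ78 Probability Source

### A. Preliminaries and Notation

The alphabet $\mathcal A$ is finite, and $\mathcal M(\mathcal A)$ is the set of probability mass functions $\theta=(\theta[a])_{a\in\mathcal A}$. The set $\mathcal A^*$ of finite words includes the empty word $\varnothing$. A word $z$ has length $|z|$, letters $z_i$, and prefixes $z^i$, with $z^0=\varnothing$. We write $x_i^j=(x_i,\dots,x_j)$. Logarithms are to base 2.

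**Definition II.1** (LZ78 Parsing). Begin with the tree $\{\varnothing\}$ and current node $\varnothing$. On reading a symbol $a$ at node $z$, move to $za$ if it belongs to the tree. Otherwise add $za$ to the tree, call it a *complete phrase*, and return to $\varnothing$.

Let $\mathcal Z(x^n)$ be the tree and $v(x^n)$ the current node after $x^n$ is read. The *phrases* $\phi_1,\dots,\phi_T$ of $x^n$ are its complete phrases in order, followed by the possibly empty word $\phi_T=v(x^n)$. Thus $x^n=\phi_1\cdots\phi_T$. Each non-root node is a complete phrase exactly once, so $T=|\mathcal Z(x^n)|$.

### B. Definition of the Source

**Construction II.2** (LZ78 Source [2], [3]). Fix a probability measure $\Pi$ on $\mathcal M(\mathcal A)$. Draw *labels* $\boldsymbol\Theta=(\Theta_z)_{z\in\mathcal A^*}$ i.i.d. from $\Pi$. For $t\ge1$, set $B_t=\Theta_{v(X^{t-1})}$ and, given $\boldsymbol\Theta$ and $X^{t-1}$, draw $X_t\sim B_t$.

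Write $Q$ for the law of $\mathbf X=(X_1,X_2,\dots)$ and $Q_{\boldsymbol\Theta}$ for its conditional law given the labels. Then $Q(x^n)=\mathbb E[Q_{\boldsymbol\Theta}(x^n)]$.

**Remark II.3.** In [3], labels are dealt from an i.i.d. list as the nodes come into use. In both descriptions, a node used for the first time has a label with law $\Pi$, independent of the past. The law of $(B_t,X_t)_{t\geq1}$ is therefore the same.

## III. Main Results: Entropic Properties for an Arbitrary Prior

Throughout, $\Pi$ is arbitrary, $\Theta\sim\Pi$, and
$$h=\mathbb E[H(\Theta)],\qquad \bar\theta=\mathbb E[\Theta].$$

**Theorem III.1** (Shannon-McMillan-Breiman-Type Result). *Almost surely,*
$$\lim_{n\to\infty}\frac1n\log\frac1{Q(X^n)}=h.$$

This is [3, Theorem III.1] without the hypothesis $\operatorname{supp}(\Pi)=\mathcal M(\mathcal A)$. The other main results of [3] follow with little extra work.

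**Theorem III.2** (Entropy Rate). $\ \lim_{n\to\infty}\frac1nH(X^n)=h$.

**Definition III.3** (Markov Log Loss). Let $\mu_k(x^n)$ be the conditional entropy of the last symbol given the first $k$, under the empirical distribution of the $(k+1)$-blocks of $x^n$. Set $\mu(\mathbf x)=\lim_{k\to\infty}\limsup_{n\to\infty}\mu_k(x^n)$.

**Theorem III.4** (Optimal Markov Log Loss). *Almost surely, $\mu(\mathbf X)=H(\bar\theta)$.*

For a stationary $k$th-order Markov law $P$, put
$$d(P)=\mathbb E\big[D\big(\bar\theta\,\|\,P(\cdot\mid Y^k)\big)\big],\qquad Y_1,Y_2,\dots\ \text{i.i.d.}\sim\bar\theta .$$
The divergence is taken to be $+\infty$ at a context of $P$-probability zero. Under full support this convention has no effect (Remark VI.2).

**Theorem III.5** (Divergence from a Markov Law). *For every such $P$, almost surely,*
$$\lim_{n\to\infty}\frac1n\log\frac{Q(X^n)}{P(X^n)}=\lim_{n\to\infty}\frac1nD(Q_{X^n}\|P_{X^n})=H(\bar\theta)-h+d(P).$$

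This contains [3, Theorem III.6 and Corollary III.7], again without the support hypothesis.

## IV. Roadmap of Proofs

### A. Additional Notation and Four Elementary Facts

Let $V_t=(B_t,X_t)$. Let $U_1,U_2,\dots$ be i.i.d. copies of the pair $(\Theta,Y)$, where $Y\sim\Theta$ given $\Theta$. For a word $z$, define
$$U_i(z)=(\Theta_{z^{i-1}},z_i)\quad(1\le i\le|z|),\qquad p(z)=\prod_{i=1}^{|z|}\Theta_{z^{i-1}}[z_i],$$
with $p(\varnothing)=1$. Finally, let $\tau_n$ be the largest number of phrases of any $x^n\in\mathcal A^n$.

**Fact IV.1** (Few Phrases [1]). $\tau_n=o(n)$.

*Proof.* For $L\ge1$, the nodes of length at least $L$ occupy disjoint stretches of $x^n$. Hence
$$\tau_n\le\sum_{i=0}^{L-1}|\mathcal A|^i+\frac nL.\tag{1}$$
Divide by $n$, let $n\to\infty$, and then let $L\to\infty$. ∎

**Fact IV.2** (Product Formula). *While a phrase $z$ is emitted, the pairs $V_t$ run through $U_1(z),\dots,U_{|z|}(z)$. Consequently,*
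$$Q_{\boldsymbol\Theta}(x^n)=\prod_{j=1}^Tp(\phi_j)=p(v(x^n))\prod_{z\in\mathcal Z(x^n)}p(z).\tag{2}$$

*Proof.* The $i$th symbol of the phrase $z$ is drawn at node $z^{i-1}$. ∎

**Fact IV.3** (Many-to-One Formula). *For $m\geq 0$ and measurable $F\ge0$,*
$$\mathbb E\sum_{z\in\mathcal A^m}p(z)\,F\big(U_1(z),\dots,U_m(z)\big)=\mathbb E\,F(U_1,\dots,U_m).\tag{3}$$

*Proof.* For fixed $z$, the nodes $z^0,\dots,z^{m-1}$ are distinct, so their labels are i.i.d. with law $\Pi$. Both sides therefore equal
$$\sum_{z\in\mathcal A^m}\int F\big((\theta_1,z_1),\dots,(\theta_m,z_m)\big)\prod_{i=1}^m\theta_i[z_i]\,\Pi(d\theta_i).\qquad∎$$

**Fact IV.4** (Subexponential Means). *If $R_n\ge0$ and $\mathbb E R_n\le2^{o(n)}$, then $\limsup_n\frac1n\log R_n\le0$ almost surely.*

*Proof.* For $\epsilon>0$, Markov's inequality gives $\Pr(R_n>2^{\epsilon n})\le2^{-\epsilon n+o(n)}$. This is summable, so the Borel-Cantelli lemma applies. ∎

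### B. Proof Roadmap

We first show that time averages of $(V_t)$ have the same limits as those of the i.i.d. sequence $(U_i)$.

**Theorem IV.5** (Zero-Order Averages). *If $f:\mathcal M(\mathcal A)\times\mathcal A\to\mathbb R$ is measurable and $\mathbb E\,2^{|f(U_1)|}<\infty$, then almost surely*
$$\frac1n\sum_{t=1}^nf(V_t)\to\mathbb E f(U_1).$$

**Theorem IV.6** (Averages over $r$-Tuples). *If $r\geq1$ and $f:(\mathcal M(\mathcal A)\times\mathcal A)^r\to\mathbb R$ is bounded and measurable, then almost surely*
$$\frac1n\sum_{t=1}^nf(V_t^{t+r-1})\to\mathbb E f(U_1^r).$$

Indicator functions give the $r$-tuple result [3, Theorem IV.10]. A countable dense set of continuous functions on the simplex gives [3, Theorem IV.12]: almost surely, $\frac1n\sum_{t\le n}\delta_{B_t}$ converges weakly to $\Pi$.

Theorem III.1 takes two steps. Theorem IV.5, proved in Section V-A, gives it with $Q_{\boldsymbol\Theta}$ in place of $Q$. Lemma VI.1 then replaces $Q_{\boldsymbol\Theta}$ by $Q$. Theorem IV.6 is needed only for Theorems III.4 and III.5.

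## V. Asymptotics of the Empirical Distribution

### A. Zero-Order Averages

The first counting bound compares the phrase lists of sequences with arbitrary lists of words.

**Lemma V.1** (Sums over Phrases). *Let $G(z)$, $z\in\mathcal A^*$, be real measurable functions of $\boldsymbol\Theta$ with $G(\varnothing)=0$. Suppose that*
$$W=\sum_{z\in\mathcal A^*}p(z)\,2^{G(z)}<\infty\quad\text{almost surely}.$$
*Let $S_n=\sum_jG(\phi_j)$, summed over the phrases of $X^n$. Then $\limsup_nS_n/n\le0$ almost surely.*

*Proof.* Pad the phrase list of each $x^n$ with empty words to length $\tau_n$. Distinct sequences give distinct lists, because concatenation recovers the sequence. The empty word has weight $p(\varnothing)2^{G(\varnothing)}=1$, so $W\geq1$ and, by (2),
$$\mathbb E\big[2^{S_n}\mid\boldsymbol\Theta\big]=\sum_{x^n\in\mathcal A^n}\ \prod_{j=1}^{\tau_n}p(\phi_j)\,2^{G(\phi_j)}\le W^{\tau_n}.\tag{4}$$
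Thus $R_n=2^{S_n}W^{-\tau_n}$ has mean at most 1. Fact IV.4 gives $\limsup_n(S_n-\tau_n\log W)/n\le0$ almost surely. Since $W$ is finite and does not depend on $n$, Fact IV.1 gives $\tau_n\log W=o(n)$. ∎

**Proof of Theorem IV.5.** Fix $\epsilon>0$ and let $g=f-\mathbb Ef(U_1)-\epsilon$. The function $s\mapsto\mathbb E\,2^{sg(U_1)}$ is finite on $[-1,1]$. At $s=0$ it has value 1 and derivative $-\epsilon\ln2$. Choose $s>0$ with
$$\rho=\mathbb E\,2^{sg(U_1)}<1.$$

Take $G(z)=s\sum_{i=1}^{|z|}g(U_i(z))$ in Lemma V.1. By (3),
$$\mathbb EW=\sum_{m\ge0}\rho^m<\infty,$$
so the lemma applies. By Fact IV.2, $S_n=s\sum_{t=1}^ng(V_t)$. Hence, almost surely,
$$\limsup_{n\to\infty}\frac1n\sum_{t=1}^nf(V_t)\le\mathbb Ef(U_1)+\epsilon.$$
Let $\epsilon\downarrow0$ along a sequence, and apply the same bound to $-f$. ∎

### B. Extension to $r$-Tuples

**Proof of Theorem IV.6.** Let $g=f-\mathbb Ef(U_1^r)-\epsilon$ with $\epsilon>0$. As above, choose $s>0$ with $\rho=\mathbb E\,2^{rsg(U_1^r)}<1$. Take
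$$G(z)=s\sum_{i=1}^{|z|-r+1}g\big(U_i(z),\dots,U_{i+r-1}(z)\big),$$
which is zero when $|z|<r$. By (3), each length $m<r$ contributes 1 to $\mathbb EW$.

For $m\ge r$, split $\{1,\dots,m-r+1\}$ into its residue classes $I_1,\dots,I_r$ modulo $r$. Within one class, the windows $U_i^{i+r-1}$ are disjoint and hence independent. By (3) and Hölder's inequality, length $m$ contributes
$$\mathbb E\prod_{c=1}^r\prod_{i\in I_c}2^{sg(U_i^{i+r-1})}\le\prod_{c=1}^r\big(\rho^{|I_c|}\big)^{1/r}=\rho^{(m-r+1)/r}.$$
So $\mathbb EW<\infty$, and Lemma V.1 applies.

Here $S_n$ is the sum of $sg(V_t^{t+r-1})$ over the windows that lie inside a single phrase of $X^n$. This omits at most $r-1$ starting positions per phrase. Since $g$ is bounded,
$$S_n=s\sum_{t=1}^ng(V_t^{t+r-1})+O(\tau_n).$$
Therefore $\limsup_n\frac1n\sum_{t\le n}f(V_t^{t+r-1})\le\mathbb Ef(U_1^r)+\epsilon$ almost surely. Let $\epsilon\downarrow0$ and apply the same bound to $-f$. ∎

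## VI. Entropic Properties, Markov Log Loss, and Relative Entropy Rates

### A. Shannon-McMillan-Breiman-Type Result; Entropy Rate

The second counting bound shows that knowing the labels is worth only $o(n)$ bits.

**Lemma VI.1** (Removing the Conditioning). *Let $\Delta_n=|\log Q(X^n)-\log Q_{\boldsymbol\Theta}(X^n)|$. Then $\Delta_n/n\to0$ almost surely and in mean.*

*Proof.* Call $(\mathcal Z(x^n),v(x^n))$ the *type* of $x^n$. A tree is specified by $|\mathcal A|$ bits per node, which list in breadth-first order the children that are present. Pad this description with zeros to $|\mathcal A|\tau_n$ bits. Since $v(x^n)$ is one of the nodes, the number of types is at most
$$K_n=\tau_n\,2^{|\mathcal A|\tau_n}=2^{o(n)}.$$

By (2), $Q_{\boldsymbol\Theta}(x^n)$ depends on $x^n$ only through its type. So does its mean $Q(x^n)$. Let $C_n\subseteq\mathcal A^n$ be the set of sequences with the same type as $X^n$. Almost surely, $Q(X^n)$ and $Q_{\boldsymbol\Theta}(X^n)$ are positive, and
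$$\frac{Q(X^n)}{Q_{\boldsymbol\Theta}(X^n)}=\frac{Q(C_n)}{Q_{\boldsymbol\Theta}(C_n)},\qquad\text{so}\qquad 2^{\Delta_n}\le\frac1{Q(C_n)}+\frac1{Q_{\boldsymbol\Theta}(C_n)}.$$

Summing over type classes $C$ gives
$$\mathbb E\frac1{Q(C_n)}=\sum_{C:\,Q(C)>0}\frac{Q(C)}{Q(C)}\le K_n.$$
The same computation, conditional on $\boldsymbol\Theta$, gives $\mathbb E[1/Q_{\boldsymbol\Theta}(C_n)]\le K_n$. Hence
$$\mathbb E\,2^{\Delta_n}\le2K_n=2^{o(n)}.\tag{5}$$
Fact IV.4 gives the almost sure convergence. Jensen's inequality gives $\mathbb E\Delta_n\le\log(2K_n)=o(n)$. ∎

**Proof of Theorem III.1.** Let $f(\theta,a)=\log(1/\theta[a])$ when $\theta[a]>0$, and $f(\theta,a)=0$ otherwise. Then $\mathbb Ef(U_1)=h$, and
$$\mathbb E\,2^{|f(U_1)|}=\mathbb E\,\big|\{a:\Theta[a]>0\}\big|\le|\mathcal A|.$$
Almost surely $B_t[X_t]>0$ for all $t$. Theorem IV.5 therefore gives
$$\frac1n\log\frac1{Q_{\boldsymbol\Theta}(X^n)}=\frac1n\sum_{t=1}^nf(V_t)\to h\quad\text{almost surely}.$$
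By Lemma VI.1, the same holds with $Q$ in place of $Q_{\boldsymbol\Theta}$. ∎

**Proof of Theorem III.2.** Given $B_t$, the symbol $X_t$ has law $B_t$. Together with Lemma VI.1, this yields
$$\frac1nH(X^n)=\frac1n\,\mathbb E\log\frac1{Q_{\boldsymbol\Theta}(X^n)}+o(1)=\mathbb E\Big[\frac1n\sum_{t=1}^nH(B_t)\Big]+o(1),$$
where $H(B_t)$ is the entropy of the mass function $B_t$. The average in brackets lies in $[0,\log|\mathcal A|]$ and tends to $h$ almost surely by Theorem IV.5. Bounded convergence completes the proof. ∎

### B. Markov Modeling of the Source

**Proof of Theorem III.4.** By Theorem IV.6, almost surely and for every $k$, the empirical distribution of the $(k+1)$-blocks of $X^n$ tends to $\bar\theta^{\otimes(k+1)}$. Conditional entropy is a continuous function of the joint distribution. Hence $\mu_k(X^n)\to H(\bar\theta)$ for every $k$. ∎

### C. Relative Entropy with Respect to a Markov Law

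**Proof of Theorem III.5.** By Theorems III.1 and III.2, it suffices to show that $\frac1n\log(1/P(X^n))$ tends to $H(\bar\theta)+d(P)$ almost surely, and that its expectation has the same limit.

Let $\mathcal A_+=\{a:\bar\theta[a]>0\}$. Almost surely every label vanishes outside $\mathcal A_+$, so every $X_t$ lies in $\mathcal A_+$.

Suppose first that $P(a^{k+1})>0$ for all $a^{k+1}\in\mathcal A_+^{k+1}$. Then
$$\log\frac1{P(X^n)}=\log\frac1{P(X^k)}+\sum_{t=1}^{n-k}\log\frac1{P(X_{t+k}\mid X_t^{t+k-1})},$$
and the terms on the right are uniformly bounded. By Theorem IV.6 and bounded convergence, both limits equal
$$\mathbb E\log\frac1{P(Y_{k+1}\mid Y^k)}=H(\bar\theta)+d(P).$$

Suppose instead that $P(a^{k+1})=0$ for some $a^{k+1}\in\mathcal A_+^{k+1}$. Then $d(P)=\infty$. By Theorem IV.6, this word almost surely occurs in $\mathbf X$. Since $P$ is stationary, almost surely $P(X^n)=0$ for all large $n$. Both limits are therefore $+\infty$. ∎

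**Remark VI.2** (Null Contexts). Suppose $\mathcal A_+=\mathcal A$, as holds under full support, and let $a^k$ be a context with $P(a^k)=0$. Choose $b^k$ with $P(b^k)>0$. The concatenation $b^ka^k$ is $P$-null. Its shortest null prefix ends in a zero-probability transition out of a context of positive probability. Thus $d(P)=\infty$ however the kernel is defined at null contexts.

## VII. Conclusion

The Shannon-McMillan-Breiman-type theorem for the LZ78 source follows, for every prior, from inequalities (4) and (5). The first uses that a sequence is a concatenation of $o(n)$ phrases. The second uses that its likelihood is determined by a tree with $o(n)$ nodes, one of them marked.

The proof neither needs nor recovers the finer phrase-length estimates of [3]. Since (4) and (5) hold at every finite $n$, they may also be a starting point for the finite-sample results proposed there.

## References

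[1] J. Ziv and A. Lempel, "Compression of individual sequences via variable-rate coding," *IEEE Trans. Inf. Theory*, vol. 24, pp. 530–536, 1978.

[2] N. Sagan and T. Weissman, "A family of LZ78-based universal sequential probability assignments," arXiv:2410.06589.

[3] N. Sagan, A. Dembo, M. Ho, and T. Weissman, "The LZ78 source," arXiv:2503.10574. Theorem numbers refer to the December 2025 revision.

[4] L. Devroye, "Universal limit laws for depths in random trees," *SIAM J. Comput.*, vol. 28, pp. 409–432, 1999.

[5] N. Broutin and C. Holmgren, "The total path length of split trees," *Ann. Appl. Probab.*, vol. 22, pp. 1745–1777, 2012.

[6] J. Karush, "A simple proof of an inequality of McMillan," *IRE Trans. Inf. Theory*, vol. 7, p. 118, 1961.

[7] Z. Shi, *Branching Random Walks*, Lecture Notes in Mathematics, vol. 2151. Springer, 2015.

[8] G. Seroussi, "On universal types," *IEEE Trans. Inf. Theory*, vol. 52, pp. 171–189, 2006.

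[9] P. H. Algoet and T. M. Cover, "A sandwich proof of the Shannon-McMillan-Breiman theorem," *Ann. Probab.*, vol. 16, pp. 899–909, 1988.

[10] D. S. Ornstein and B. Weiss, "Entropy and data compression schemes," *IEEE Trans. Inf. Theory*, vol. 39, pp. 78–83, 1993.

[11] R. Grondin, "Stability of the Shannon–McMillan–Breiman theorem under sublinear parsings," arXiv:2604.13467.
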